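\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{cat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Met}{\mathrm{Met}^{\infty}(M)}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[Multiplicity for the triphasic Allen--Cahn--Hilliard system]{Multiplicity of solutions to the triphasic Allen--Cahn--Hilliard system: a proof with two disjoint balls}
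\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, Conrado, Nardulli, Piccione and Resende bounded from below the number of solutions of the triple-well Allen--Cahn--Hilliard system with a small volume constraint, in terms of the topology of the underlying closed parallelizable manifold. We give a short proof of their theorem whose only geometric input is the Euclidean isoperimetric inequality. It uses neither $\Gamma$-convergence nor isoperimetric clusters, needs no immiscibility condition, and applies to every closed manifold having a self-map without fixed points. For smooth potentials we also prove that all solutions are nondegenerate generically in the $C^\infty$ topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small amounts of two immiscible fluids, immersed in a third one that fills a closed manifold, gather into a tiny double bubble whose energy hardly depends on its position. The topology of the manifold should therefore force many equilibria. For the diffuse interface model this was proved by Andrade, Conrado, Nardulli, Piccione and Resende \cite{ACNPR}. Here we give a proof in which the optimal shape never appears.

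Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geqslant2$. Given $\varepsilon>0$ and $\bv\in\R^2$, we look for pairs $(u,\Lambda)\in H^1(M,\R^2)\times\R^2$ such that
\begin{equation}\tag{$ACH$}\label{ACH}
-\varepsilon\Delta_g u+\varepsilon^{-1}\nabla W(u)=\Lambda,\qquad \int_M u=\bv .
\end{equation}
They correspond to the critical points of
\[
\E_\varepsilon(u)=\int_M\Big(\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)\Big)
\quad\text{on}\quad
\mathfrak M_{\bv}=\Big\{u\in H^1(M,\R^2):\int_Mu=\bv\Big\}.
\]

\begin{definition}\label{def:W}
A nonnegative $W\in C^2(\R^2)$ is a \emph{triple-well potential} if
\begin{itemize}
\item[(H1)] its zeros are $p_0=0$ and two linearly independent vectors $p_1,p_2$;
\item[(H2)] $|\nabla^2W(z)|\leqslant C(1+|z|^{p-2})$ for some $p>2$ with $(n-2)p<2n$;
\item[(H3)] $W(z)/|z|\to\infty$ as $|z|\to\infty$.
\end{itemize}
\end{definition}

\begin{definition}
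A solution of \eqref{ACH} is \emph{degenerate} if $-\varepsilon\Delta_gw+\varepsilon^{-1}\nabla^2W(u)w$ is constant for some $w\neq0$ with $\int_Mw=0$. We write $\Met$ for the space of smooth metrics, and $\mathcal G_{W,\bv}$ for the set of $(\varepsilon,g)\in(0,\infty)\times\Met$ for which no solution is degenerate.
\end{definition}

Let $\cat(M)$ be the Lusternik--Schnirelmann category of $M$, and $\mathscr P_1(M)$ the sum of its Betti numbers over any fixed field. A set is \emph{Baire generic} if its complement is meagre.

\begin{theorem}\label{main}
Suppose that there is a continuous map $\sigma:M\to M$ without fixed points, and let $W$ be a triple-well potential. There is $v_*>0$ with the following property. For every
\[
\bv=v_1p_1+v_2p_2\quad\text{with}\quad v_1,v_2\geqslant0\quad\text{and}\quad 0<v_1+v_2<v_*,
\]
there is $\varepsilon_*>0$ such that, for $0<\varepsilon<\varepsilon_*$, system \eqref{ACH} has
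\begin{itemize}
\item[(i)] at least $\cat(M)+1$ solutions;
\item[(ii)] at least $2\mathscr P_1(M)-1$ solutions, if all of them are nondegenerate.
\end{itemize}
Moreover, $\mathcal G_{W,\bv}$ is Baire generic for the Gromov--Hausdorff topology.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ACNPR}. A parallelizable manifold has a nowhere vanishing vector field $X$, and one takes $\sigma(x)=\exp_x(tX_x)$ with $t>0$ small. The potentials of \cite{ACNPR} satisfy (H1)--(H3). They are also required to have nondegenerate wells and to satisfy a strict triangle inequality (immiscibility), which we do not use. The constraints considered there fill a small square $(0,v_*)^2$ inside the triangle $p_0p_1p_2$, so they have the form above. As that inclusion shows, in both statements $v_*$ is chosen after $(M,g)$ and $W$. It does not depend on the ratio $v_1:v_2$.
\end{remark}

The last assertion of Theorem~\ref{main} is the one made in \cite{ACNPR}, but it says little, because the Gromov--Hausdorff topology makes $\Met$ meagre in itself (\S\ref{sec:GH}). We therefore add a statement with real content for smooth potentials, the class for which \cite{ACNPR} introduces the system. It is not needed for Theorem~\ref{main}, and we do not claim it when $W$ is merely $C^2$.

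\begin{theorem}\label{generic}
If $W$ is a smooth triple-well potential and $\bv\neq0$, then $\mathcal G_{W,\bv}$ is a dense $G_\delta$ for the $C^\infty$ topology. In particular it is Gromov--Hausdorff dense.
\end{theorem}

Let us compare with earlier work. The scalar multiplicity theorem is due to Benci, Corona, Nardulli, Osorio Acevedo and Piccione \cite{BNOP}. The proof in \cite{ACNPR} works just above the minimum of the energy. It therefore needs a Riemannian version of Baldo's $\Gamma$-convergence theorem \cite{Baldo}, compactness, regularity and connectedness of isoperimetric clusters, and Lawlor's weighted double bubble theorem \cite{Lawlor}. Andrade, Corona, Nardulli, Piccione and Ponciano \cite{ACNPP} replace the last ingredient by volume-fixing variations. They treat any number of phases, which we do not, but they still use $\Gamma$-convergence and cluster theory, and their threshold depends on the proportions of the volumes. See \cite{ANP} for a survey. The scalar analogue of Theorem~\ref{generic} is due to de Paula Ramos \cite{Ramos}, following Micheletti and Pistoia \cite{MP}. For systems, \cite[Section~6]{ACNPR} appeals to the same transversality scheme and omits the verification of its hypotheses. That step is not routine: if $u$ has values in the line $\R\bv$ and $w$ is perpendicular to this line, no first variation of the metric detects $w$.

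We use two classical abstract results. We write $\E^c=\{\E\leqslant c\}$.

\begin{theoremletter}[\cite{Palais}]\label{thm:palais}
Let $\E$ be a $C^2$ function on a closed affine subspace $\mathfrak M$ of a Hilbert space. Assume that $\E$ is bounded below, satisfies the Palais--Smale condition and has finitely many critical points, and let $c$ be a regular value.
\begin{itemize}
\item[(a)] $\E^c$ contains at least $\cat(\E^c)$ critical points.
\item[(b)] If it contains all of them, it is a deformation retract of $\mathfrak M$.
\item[(c)] If all critical points are nondegenerate, at least $\dim H_*(\E^c)$ lie in $\E^c$ and at least $\dim H_*(\mathfrak M,\E^c)$ lie outside it.
\end{itemize}
\end{theoremletter}

\begin{theoremletter}[\cite{Smale}, in parametric form]\label{thm:smale}
Let $X,Y$ be separable Banach spaces, $\mathcal P$ an open subset of a third one, and $\mathcal F:\mathcal P\times X\to Y$ a smooth map with $\partial_x\mathcal F$ everywhere Fredholm. For $g$ outside a meagre subset of $\mathcal P$, the operator $\partial_x\mathcal F$ is onto at every zero $(g,x)$ at which $d\mathcal F$ is onto.
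\end{theoremletter}

Like \cite{ACNPR}, we follow the photography method of Benci and Cerami \cite{BC}, which factors the identity of $M$, up to homotopy, through a sublevel set. The new point is that this sublevel may lie well above the minimum. Our photograph of $x$ consists of two round balls, one of each phase, centred at $x$ and $\sigma(x)$. At this energy a map need not concentrate near one point. However, two unequal balls have less perimeter than two equal balls of the same total volume. Hence, for a suitable scalar density, \emph{more than half} of the mass still lies in one small ball, and this is enough to define a barycenter. The precise tool is the following. Throughout,
\[
\theta=\frac{n-1}{n},\qquad q=\frac1\theta,
\]
and $S$ is the perimeter of the Euclidean ball of unit volume.

\begin{proposition}\label{prop:iso}
Let $0<\delta<1$. For every sufficiently small $\rho>0$ there is $C_0$ such that every nonnegative $f\in W^{1,1}(M)$ satisfies
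\[
\int_M\big(|\nabla f|+C_0f\big)\geqslant(1-\delta)S\|f\|_{L^q}.
\]
If no ball of radius $\rho$ carries more than half of $\int_Mf^q$, the right-hand side may be multiplied by $2^{1/n}$.
\end{proposition}

Section~\ref{sec:abstract} recalls the photography method, Section~\ref{sec:iso} proves Proposition~\ref{prop:iso}, and Section~\ref{sec:energy} constructs the scalar density. Parts (i) and (ii) of Theorem~\ref{main} are proved in Section~\ref{sec:mult}. Section~\ref{sec:generic} contains the proofs of its last assertion and of Theorem~\ref{generic}.

\section{The abstract photography principle}\label{sec:abstract}

\begin{lemma}[cf.\ \cite{BC}]\label{lem:abstract}
Let $\mathfrak M$ be as in Theorem~\ref{thm:palais}, and let $\E\in C^2(\mathfrak M)$ be bounded below and satisfy the Palais--Smale condition. Suppose that $\Psi:M\to\{\E<c\}$ and $\beta:\E^c\to M$ are continuous and that $\beta\circ\Psi$ is homotopic to the identity. Then $\E$ has at least $\cat(M)+1$ critical points, and at least $2\mathscr P_1(M)-1$ if all are nondegenerate.
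\end{lemma}

\begin{proof}
We may assume that there are finitely many critical points and, lowering $c$ slightly, that $c$ is a regular value. If $A$ is closed and contractible in $\E^c$, then $\Psi^{-1}(A)$ is closed and contractible in $M$. Thus $\cat(\E^c)\geqslant\cat(M)\geqslant2$, since a closed manifold is not contractible. Theorem~\ref{thm:palais}(a),(b) gives $\cat(M)$ critical points in $\E^c$ and one outside. Next, $\Psi$ is injective in homology and $\mathfrak M$ is contractible, so
\[
\dim H_*(\mathfrak M,\E^c)+1=\dim H_*(\E^c)\geqslant\mathscr P_1(M).
\]
The second bound follows from Theorem~\ref{thm:palais}(c).
\end{proof}

\section{A localized isoperimetric inequality}\label{sec:iso}

We localize the Euclidean isoperimetric inequality in its functional form $S\|h\|_{L^q}\leqslant\|\nabla h\|_{L^1}$, $h\in W^{1,1}(\R^n)$ \cite{FF}, in the manner of Aubin \cite{Aubin} and Lions \cite{Lions}.

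\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Define $a\in(0,1)$ by $a^{n+2}=1-\delta$. For small $\rho$, normal coordinates show that $aS\|h\|_{L^q}\leqslant\|\nabla h\|_{L^1}$ whenever $h$ is supported in a ball of radius $\rho$, and that $|B_{a\rho}(y)|\geqslant a^{n+1}|B_\rho(y')|$ for all $y,y'\in M$.

Put $Q=\max_x\int_{B_\rho(x)}f^q$ and $C_0=1/((1-a)\rho)$. Let $0\leqslant\eta_x\leqslant1$ equal $1$ on $B_{a\rho}(x)$, vanish outside $B_\rho(x)$, and satisfy $|\nabla\eta_x|\leqslant C_0$. Then
\[
aS\int_{B_{a\rho}(x)}f^q\leqslant aS\,Q^{1/n}\|\eta_xf\|_{L^q}\leqslant Q^{1/n}\int_{B_\rho(x)}\big(|\nabla f|+C_0f\big).
\]
Integrating in $x$ and using Fubini's theorem, we get
\[
(1-\delta)S\int_Mf^q\leqslant Q^{1/n}\int_M\big(|\nabla f|+C_0f\big).
\]
The two assertions follow from $Q\leqslant\int_Mf^q$ and $Q\leqslant\frac12\int_Mf^q$, respectively.
\end{proof}

\section{Scalar bounds for the vectorial energy}\label{sec:energy}

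As in \cite{Modica,Baldo}, let $d_W(z,z')$ be the infimum of $\int\sqrt{2W(\gamma)}\,|\gamma'|$ over the paths $\gamma$ in $\R^2$ from $z$ to $z'$. Put $\omega_{ij}=d_W(p_i,p_j)$, which is positive for $i\neq j$. It is well known that three surface tensions are additive (see \cite{BDPM}): the numbers $a_i=\frac12(\omega_{ij}+\omega_{ik}-\omega_{jk})$, where $\{i,j,k\}=\{0,1,2\}$, satisfy
\[
a_i\geqslant0,\qquad a_i+a_j=\omega_{ij}\quad(i\neq j).
\]
Since $a_1+a_2>0$, we may label the wells so that $a_1>0$. Define
\[
\phi_i(z)=\big(a_i-d_W(p_i,z)\big)_+ .
\]
These functions are Lipschitz, with compact support by (H3). The sets $\{\phi_i>0\}$ are pairwise disjoint by the triangle inequality. Moreover $\phi_i(p_i)=a_i$ and $\phi_i(p_j)=0$ for $j\neq i$.

\begin{lemma}\label{lem:MM}
Every $u\in H^1(M,\R^2)$ satisfies $\sum_{i=0}^2\int_M|\nabla(\phi_i\circ u)|\leqslant\E_\varepsilon(u)$.
\end{lemma}

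\begin{proof}
By approximation we may take $u$ smooth. The gradient of $\phi_i\circ u$ vanishes almost everywhere on its zero set. So at almost every point at most one of the three gradients is nonzero, and its norm is at most $\sqrt{2W(u)}\,|\nabla u|\leqslant\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)$.
\end{proof}

\begin{lemma}\label{lem:mass}
Fix $\bv=v_1p_1+v_2p_2$ and $c>0$, and let $G:\R^2\to\R$ be bounded and continuous with $G(0)=0$. As $\varepsilon\to0$, uniformly for $u\in\E_\varepsilon^c\subset\mathfrak M_{\bv}$,
\[
\int_MG(u)=G(p_1)v_1+G(p_2)v_2+o(1).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the linear function that agrees with $G$ at the three wells. By (H1) and (H3), for each $\tau>0$ there is $C_\tau$ with $|G-\ell|\leqslant\tau+C_\tau W$. Hence $|\int_MG(u)-\ell(\bv)|\leqslant\tau|M|+C_\tau c\,\varepsilon$.
\end{proof}

Two disjoint Euclidean balls of volumes $v_1,v_2$ have weighted perimeter
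\[
L=S\big(\omega_{01}v_1^\theta+\omega_{02}v_2^\theta\big).
\]
Our density will be $F(u)^q$, and the two balls will have masses $m_1,m_2$, where
\begin{equation}\label{eq:F}
F=a_0-\phi_0+t\phi_1+\phi_2,\qquad m_i=F(p_i)^qv_i .
\end{equation}
The parameter $t\in\{0,1\}$ serves only to prevent a tie between $m_1$ and $m_2$. Note that $F\geqslant0$, $F(0)=0$, $F(p_1)=\omega_{01}-(1-t)a_1$ and $F(p_2)=\omega_{02}$.

\begin{lemma}\label{lem:tie}
There is $\delta\in(0,\frac18)$, depending only on $n$ and $W$, with the following property. For all $v_1,v_2\geqslant0$, not both zero, one can choose $t\in\{0,1\}$ so that $m_1\neq m_2$ and
\begin{equation}\label{eq:gap}
S\big(2^{1/n}(m_1+m_2)^\theta+(1-t)a_1v_1^\theta\big)\geqslant(1+8\delta)L .
\end{equation}
\end{lemma}

\begin{proof}
We have $L=S(m_1^\theta+m_2^\theta+(1-t)a_1v_1^\theta)$. By strict concavity of $m\mapsto m^\theta$, the left-hand side of \eqref{eq:gap} exceeds $L$ exactly when $m_1\neq m_2$. This happens for at least one $t$: otherwise $a_1>0$ would force $v_1=0$, and then $v_2=0$. The maximum over $t$ of the left-hand side, divided by $L$, is thus greater than $1$. It is continuous and homogeneous of degree zero in $(v_1,v_2)$, so it attains its minimum on the segment $v_1+v_2=1$.
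\end{proof}

\section{Multiplicity}\label{sec:mult}

\subsection{Framework}
Take $\delta$ from Lemma~\ref{lem:tie}. Embed $M$ smoothly in some $\R^N$, scaled so that $|x-y|\leqslant d_g(x,y)$. Fix $\rho$ below the injectivity radius and so small that Proposition~\ref{prop:iso} applies, that $d_g(x,\sigma(x))>2\rho$ for all $x$, and that the $2\rho$-neighbourhood of $M$ in $\R^N$ admits a retraction $\pi$ onto $M$. None of these choices involves $\bv$.

Given $\bv$, put $v=v_1+v_2$, choose $t$ by Lemma~\ref{lem:tie}, and let $F,m_1,m_2$ be as in \eqref{eq:F}. Write $\{1,2\}=\{h,l\}$ with $m_h>m_l$, and set
\[
c=(1+3\delta)L .
\]
Below, ``$v$ small'' refers to a threshold depending only on $M,g,\sigma,W$. The symbols $o(1)$ and $O(\varepsilon)$ refer to $\varepsilon\to0$ with $\bv$ fixed, and are uniform in $x\in M$ and $u\in\E^c_\varepsilon$.

\subsection{The photography map}

\begin{lemma}\label{lem:photo}
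For $v$ small and then $\varepsilon$ small, there is a continuous map $\Psi:M\to\mathfrak M_{\bv}$ such that
\[
\E_\varepsilon(\Psi(x))<c\qquad\text{and}\qquad\int_{B_\rho(x)}F(\Psi(x))^q\geqslant m_h-o(1).
\]
\end{lemma}

\begin{proof}
For $i=1,2$ there is a smooth curve $\gamma_i:\R\to\R^2$, equal to $p_i$ on $(-\infty,0]$ and to $0$ on some $[T,\infty)$, with
\[
\int_{\R}\Big(\frac12|\gamma_i'|^2+W(\gamma_i)\Big)<(1+\delta)\omega_{0i}.
\]
Indeed, run through a nearly minimizing polygonal path with speed $\sqrt{2W+\tau}$. The integral is then at most the line integral of $\sqrt{2W+\tau}$. Take $\tau>0$ small, extend by constants, mollify and translate.

Define $r_i(x)$ by $|B_{r_i(x)}(x)|=v_i$. For $v$ small, $r_i$ is continuous, $r_i<\rho/2$, and the boundary of this ball has area at most $(1+\delta)Sv_i^\theta$. Put
\[
b_{i,x}=\gamma_i\Big(\frac{d_g(x,\cdot)-r_i(x)}{\varepsilon}\Big),\qquad
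\Psi(x)=b_{h,x}+b_{l,\sigma(x)}+\xi(x),
\]
where the constant $\xi(x)\in\R^2$ is determined by $\int_M\Psi(x)=\bv$. By dominated convergence, $\Psi$ is continuous into $H^1$.

For small $\varepsilon$ the two bumps have disjoint supports. In polar coordinates, the energy of their sum is at most $(1+\delta)^2L+o(1)$. Their transition layers have volume $O(\varepsilon)$, so $\xi(x)=O(\varepsilon)$. Adding $\xi(x)$ changes the value of $W$ by $O(\varepsilon)$ in the layers, and by $O(\varepsilon^2)$ elsewhere because $\nabla W$ vanishes at the wells. The energy therefore changes by $O(\varepsilon)$. Since $(1+\delta)^2<1+3\delta$, the first inequality follows. The second holds because $\Psi(x)=p_h+O(\varepsilon)$ on $B_{r_h(x)}(x)$.
\end{proof}

\subsection{Concentration on the sublevel set}
For $u\in\E_\varepsilon^c$ and $x\in M$, let
\[
\nu_u(x)=\Big(\int_{B_\rho(x)}F(u)^q-\frac12\int_MF(u)^q\Big)_+ .
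\]

\begin{lemma}\label{lem:majority}
For $v$ small and then $\varepsilon$ small, $\nu_u\not\equiv0$ for every $u\in\E_\varepsilon^c$.
\end{lemma}

\begin{proof}
Put $f_1=F(u)$ and $f_2=(1-t)\phi_1(u)$. By Lemmas~\ref{lem:MM} and~\ref{lem:mass},
\[
\sum_{j=1}^2\int_M\big(|\nabla f_j|+C_0f_j\big)\leqslant(1+3\delta)L+C_0(\omega_{01}v_1+\omega_{02}v_2)+o(1).
\]
Since $L$ is comparable to $v^\theta$ and $\theta<1$, the right-hand side is at most $(1+4\delta)L+o(1)$ for $v$ small. Lemma~\ref{lem:mass} also gives
\[
\|f_1\|_{L^q}=(m_1+m_2)^\theta+o(1),\qquad\|f_2\|_{L^q}=(1-t)a_1v_1^\theta+o(1).
\]
If $\nu_u\equiv0$, then Proposition~\ref{prop:iso} and \eqref{eq:gap} bound the left-hand side from below by
\[
(1-\delta)(1+8\delta)L-o(1)\geqslant(1+6\delta)L-o(1).
\]
This is impossible for small $\varepsilon$.
\end{proof}

\subsection{The barycenter map and the homotopy}
The next construction is a variant of the generalized barycenter of Bartsch and Weth \cite{BW} and of Petean's centre of mass for concentrated functions \cite{Petean}.

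\begin{lemma}\label{lem:bary}
For $v$ small and then $\varepsilon$ small, there is a continuous map $\beta:\E_\varepsilon^c\to M$ such that $\beta\circ\Psi$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Since $F^q$ is Lipschitz, $u\mapsto\nu_u$ is continuous from $\E_\varepsilon^c$ to $C^0(M)$. By Lemma~\ref{lem:majority},
\[
\beta_0(u)=\frac{\int_My\,\nu_u(y)\,dy}{\int_M\nu_u(y)\,dy}\in\R^N
\]
is well defined and continuous. If $\nu_u(x)$ and $\nu_u(y)$ are positive, then $B_\rho(x)$ and $B_\rho(y)$ each carry more than half of the mass, so they meet. Consequently
\[
|\beta_0(u)-x|<2\rho\quad\text{whenever}\quad\nu_u(x)>0,
\]
and we may set $\beta=\pi\circ\beta_0$. By Lemmas~\ref{lem:photo} and~\ref{lem:mass}, $\nu_{\Psi(x)}(x)\geqslant\frac12(m_h-m_l)-o(1)>0$. Hence $|\beta_0(\Psi(x))-x|<2\rho$, and $\pi\big((1-s)x+s\beta_0(\Psi(x))\big)$, $0\leqslant s\leqslant1$, is the required homotopy.
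\end{proof}

\subsection{Proof of Theorem~\ref{main}: the two lower bounds}
The functional $\E_\varepsilon$ is nonnegative, and it is $C^2$ by (H2). Its sublevels in $\mathfrak M_{\bv}$ are bounded by the Poincar\'e inequality. For the Dirichlet inner product its gradient is $\varepsilon(u-\bv/|M|)$ plus a compact map, because $H^1\subset L^p$ is compact and $u\mapsto\nabla W(u)$ is continuous from $L^p$ to $L^{p/(p-1)}$. So the Palais--Smale condition holds. Lemmas~\ref{lem:abstract}, \ref{lem:photo} and~\ref{lem:bary} now give (i) and (ii).\qed

\section{Generic nondegeneracy}\label{sec:generic}

\subsection{Proof of Theorem~\ref{main}: the last assertion}\label{sec:GH}
Let $\mathcal K_j$ be the set of metrics such that, for every $r\in(0,1)$, each subset of $M$ with mutual distances greater than $r$ has at most $jr^{-n}$ points. The sets $\mathcal K_j$, $j\in\mathbb N$, are Gromov--Hausdorff closed and cover $\Met$.

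They have empty interior. Given $g$ and $r$, choose $k>jr^{-n}$ disjoint closed balls of radius $\varrho\ll r/k$. In each of them multiply $g$ by a smooth radial factor $\geqslant1$, equal to $1$ near the boundary, so that the radius becomes $r$. The centres show that the new metric is not in $\mathcal K_j$. No distance decreases, and none increases by more than $2r+Ck\varrho\leqslant3r$, since a path can go round the balls along their boundaries.

Thus $(0,\infty)\times\Met$ is meagre in itself, and so is the complement of $\mathcal G_{W,\bv}$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Framework for the smooth topology}
The rest of the paper proves Theorem~\ref{generic}. For a smooth map $G:\R^k\to\R^k$, not necessarily a gradient, and $z_0\in\R^k$, we consider smooth solutions $(U,\Lambda)$ of
\begin{equation}\label{eq:sys}
\Delta_gU=G(U)-\Lambda,\qquad\overline U=z_0,
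\end{equation}
where the bar denotes the mean. Put $\LL=\Delta_g-DG(U)$ and $\LL^*=\Delta_g-DG(U)^T$. A solution is degenerate if $\LL w$ is constant for some $w\neq0$ with $\overline w=0$. We write $dU\odot dZ$ for the symmetric part of $\sum_idU^i\otimes dZ^i$.

Following a device of Floer, we fix a separable Banach space embedded continuously and densely in the smooth symmetric $2$-tensors. For instance, take the $\ell^1$-combinations of a bounded sequence with dense span. Let $\mathcal P$ be its open subset of metrics. \emph{Generic} will mean outside a meagre subset of $\mathcal P$. Countably many generic conditions hold simultaneously on a dense subset of $\Met$.

\begin{lemma}\label{lem:dual}
Assume $k\leqslant2$ or $n=2$, and let $R$ be a smooth real function of $(x,U,dU,\Lambda)$. For generic $g$, every solution of \eqref{eq:sys} has the following properties.
\begin{itemize}
\item[(a)] If it is degenerate, there are a smooth $Z\neq0$ and $\lambda\in\R^k$ with $\overline Z=0$, $\LL^*Z=-\lambda$ and
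\begin{equation}\label{eq:T}
dU\odot dZ=fg,\qquad\Delta U\cdot Z=\lambda\cdot(U-z_0),
\end{equation}
where $f$ is a function, equal to zero if $k<n$.
\item[(b)] Suppose that $R$ vanishes along the solution on a nonempty open set $O$. Suppose also that its linearization $R'_x$ in $U$, a distribution of order at most one supported at $x$, is nonzero for all $x\in O$. Then there is a distribution $Z$ such that $\LL^*Z$ is a nonzero finite sum $\sum t_jR'_{x_j}$ with $x_j\in O$, and \eqref{eq:T} holds with $\lambda=0$ away from the $x_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix an integer $\ell>n$. Apply Theorem~\ref{thm:smale} to the map of index zero
\[
(U,\Lambda)\mapsto\Big(\Delta_gU-G(U)+\Lambda,\ \int_M(U-z_0)\,dV_g\Big)
\]
from $H^{\ell+2}\times\R^k$ to $H^\ell\times\R^k$. For generic $g$, at a degenerate solution the total derivative is not onto, so some $(Z,\lambda)\neq0$ annihilates its range. Varying $U$ and $\Lambda$ gives $\LL^*Z=-\lambda$ and $\overline Z=0$. In particular $Z$ is smooth and nonzero. Varying $g$ in the direction $\dot g$ gives
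\[
\int_M\Big\langle\dot g,\ dU\odot dZ-\tfrac12\big(\langle dU,dZ\rangle+\Delta U\cdot Z-\lambda\cdot(U-z_0)\big)g\Big\rangle=0,
\]
by density for every smooth $\dot g$. Hence $dU\odot dZ=fg$, and taking traces gives $\Delta U\cdot Z-\lambda\cdot(U-z_0)=(2-n)f$. If $k<n$, evaluation on a nonzero vector of $\ker dU$ gives $f=0$. So $(2-n)f=0$ in all our cases.

(b) Fix a dense sequence $(\psi_i)$ in $H^\ell$ and a countable dense subset of $M$. For each $I\in\mathbb N$ and each choice of distinct points $x_0,\dots,x_{k+I}$ in that subset, apply Theorem~\ref{thm:smale} to the map of index $-1$
\[
(U,\Lambda,b)\mapsto\Big(\Delta_gU-G(U)+\Lambda+\sum_{i=1}^Ib_i\psi_i,\ \big(R|_{x_j}\big)_{j=0}^{k+I}\Big),\qquad b\in\R^I .
\]
For generic $g$, none of these countably many maps has surjective total derivative at a zero. Given a solution, choose $I$ so that $\psi_1,\dots,\psi_I$ and the range of $\LL$ span $H^\ell$. Take the $x_j$ in $O$, and $b=0$. Let $(Z,(-t_j))\neq0$ annihilate the range of the total derivative. Then $\LL^*Z=\sum t_jR'_{x_j}$, and $Z$ annihilates $\psi_1,\dots,\psi_I$. If all $t_j$ vanished, so would $Z$; hence the sum is nonzero. Away from the $x_j$ the distribution $Z$ is smooth, and variations of $g$ supported there give \eqref{eq:T} as before.
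\end{proof}

\subsection{Nonconstant solutions}

\begin{theoremletter}[\cite{Aronszajn}]\label{thm:ucp}
Let $\xi$ be a smooth $\R^k$-valued function or one-form on a connected Riemannian manifold, with $|\nabla^*\nabla\xi|\leqslant C(|\xi|+|\nabla\xi|)$ for a locally bounded $C$. If $\xi$ vanishes to infinite order at a point, then $\xi\equiv0$.
\end{theoremletter}

Let $U$ be a nonconstant solution of \eqref{eq:sys}, and $M^*=\{dU\neq0\}$. We record two facts.
\begin{itemize}
\item[(U1)] At every point some coordinate derivative $\partial^\alpha U$, $|\alpha|\geqslant1$, is nonzero. In particular $M^*$ is dense.
\item[(U2)] $\Delta U$ does not vanish identically on any component $O$ of $M^*$.
\end{itemize}
The first is Theorem~\ref{thm:ucp} for $dU$, since the equation and Bochner's formula give $|\nabla^*\nabla dU|\leqslant C|dU|$. For the second, the field $\sum U^i\nabla U^i$ on $O$, extended by zero, is Lipschitz on $M$, whence $\int_O(|dU|^2+U\cdot\Delta U)=0$.

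\begin{lemma}\label{lem:scalar}
If $k=1$, then for generic $g$ every nonconstant solution of \eqref{eq:sys} is nondegenerate. In particular, given $\mu\in\R$, for generic $g$ the equation $\Delta y=\mu y$ has no nonzero solution of mean zero.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:dual}(a), $dU\odot dZ=0$ forces $dZ=0$ on $M^*$, so $Z=\overline Z=0$, a contradiction. A solution $y$ as in the second assertion would be degenerate, with $w=y$.
\end{proof}

Let $J(z^1,z^2)=(-z^2,z^1)$.

\begin{lemma}\label{lem:planar}
Let $k=2$ and let $g$ be generic. If $U$ is a degenerate solution of \eqref{eq:sys} whose image lies in no line, then $dU$ has rank two on a dense set and $\LL^*J(U-z_0)$ is constant.
\end{lemma}

\begin{proof}
We argue in three claims.

\step{Claim 1:} The one-form $\eta=J\Delta U\cdot dU$ does not vanish identically.

Suppose that it does, and let $O$ be a component of $M^*$. Near a point of $O$ where $\Delta U\neq0$, the image of $dU$ is $\R\Delta U$. There $U=\gamma(y)$ with $\gamma$ a unit-speed curve and $dy\neq0$. As $\Delta U=\gamma''|dy|^2+\gamma'\Delta y$ is parallel to $\gamma'$, the curve is straight. So $e\cdot U$ is constant on an open subset of $O$, for some unit vector $e$. Moreover $\eta=0$ implies $|\Delta(e\cdot U)|\,|dU|=|\Delta U|\,|d(e\cdot U)|$, so $e\cdot U$ is constant on $O$ by Theorem~\ref{thm:ucp}.

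The image of $dU$ is thus a locally constant line on $M^*$, spanned by any nonzero $\partial^\alpha U$ with $|\alpha|\geqslant1$. By (U1) this line extends smoothly to $M$, and is constant by density. Hence $U(M)$ lies in a line, contrary to the hypothesis.

\step{Claim 2:} $dU$ has rank two on a dense set.

Otherwise it has rank one on an open set. Fix in advance finitely many vector fields that span every tangent space. For a suitable pair $X,Y$ of them, Lemma~\ref{lem:dual}(b) applies to $R=\det(dU(X),dU(Y))$ on a smaller open set. Using two disjoint open subsets of it, we obtain $Z_1,Z_2$ such that $\LL^*Z_1$ and $\LL^*Z_2$ are nonzero with disjoint finite supports.

Take a closed ball $B\subset\{\eta\neq0\}$ avoiding these supports. On $B$, any linear combination $Z$ of $Z_1,Z_2$ is orthogonal to $\Delta U$. So $Z=bJ\Delta U$ for a function $b$, and
\[
db\odot\eta+b\,dU\odot d(J\Delta U)=fg .
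\]
The map sending a covector $\xi$ to the trace-free part of $\xi\odot\eta$ is injective, so $|db|\leqslant C|b|$ on $B$. Choose a nontrivial combination with $b=0$ at the centre. Then $Z=0$ on $B$, and by Theorem~\ref{thm:ucp} $Z$ is supported at finitely many points. Since $Z\neq0$, the distribution $\LL^*Z$ has order at least two, which contradicts its form.

\step{Claim 3:} If $Z$ is given by Lemma~\ref{lem:dual}(a), then $dZ=\chi J\,dU$ on a dense open set, with $\chi$ real and locally constant.

Let $n\geqslant3$. Where $dU$ has rank two, $dU\odot dZ=0$ gives $dZ=\chi J\,dU$ for a function $\chi$. Exterior differentiation yields $d\chi\wedge dU^1=d\chi\wedge dU^2=0$, so $d\chi=0$.

Let $n=2$. We first show that $\Delta U\cdot\Delta Z=0$. The pair $(U,Z)$ solves the system \eqref{eq:sys} in $\R^4$ with nonlinearity $(G(U),DG(U)^TZ)$, multiplier $(\Lambda,\lambda)$ and mean $(z_0,0)$. Along it
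\[
R=(G(U)-\Lambda)\cdot Z-\lambda\cdot(U-z_0)
\]
vanishes, and $R'_x=(\Delta Z,\Delta U)(x)$ times the Dirac mass at $x$. If $\Delta U\cdot\Delta Z\neq0$ on an open set, apply Lemma~\ref{lem:dual}(b) there. Near a point $x_j$ with $t_j\neq0$, elliptic regularity shows that the resulting distribution is
\[
\frac{t_j}{2\pi}(\Delta Z,\Delta U)(x_j)\log d_g(x_j,\cdot)+O(1).
\]
It cannot be orthogonal to $(\Delta U,\Delta Z)$, as \eqref{eq:T} requires. So $\Delta U\cdot\Delta Z=0$.

In a conformal coordinate $\zeta$, write $\Delta=\varrho\,\partial_\zeta\partial_{\bar\zeta}$. The first identity in \eqref{eq:T} reads $U_\zeta\cdot Z_\zeta=0$, with the complex bilinear product. So $Z_\zeta=\chi JU_\zeta$ on $M^*$ for a complex function $\chi$, which a change of conformal coordinate preserves or conjugates. Differentiating,
\[
\varrho\,\chi_{\bar\zeta}\,JU_\zeta=\Delta Z-\chi J\Delta U .
\]
At a point of rank two, the real and imaginary parts of $U_\zeta$ are independent. Take the product with $\Delta U$ if $\Delta U\neq0$, and the imaginary part otherwise. Either way $\chi_{\bar\zeta}=0$. By Claim 2, $\chi$ is holomorphic on $M^*$, and the same equation shows that it is real where $\Delta U\neq0$. By (U2) it is a real constant on each component of $M^*$. This proves the claim.

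\smallskip
On the dense set of Claim 3 we have $\partial^\alpha Z=\chi J\partial^\alpha U$ for $|\alpha|\geqslant1$. By (U1), $\chi$ extends smoothly to $M$, so it is constant. Taking means gives $Z=\chi J(U-z_0)$, and $\chi\neq0$ because $Z\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{generic}}
By (H2) and the usual bootstrap, solutions of \eqref{ACH} are smooth. By elliptic estimates for $u$ and for an $L^2$-normalized $w$, the pairs $(\varepsilon,g)$ admitting a degenerate solution with $\|u\|_{L^\infty}\leqslant j$ form a closed set. So $\mathcal G_{W,\bv}$ is a $G_\delta$.

The homeomorphism $(\varepsilon,g)\mapsto(s,\tilde g)=(|M|_g^{-1},\varepsilon^{-2}g)$ of $(0,\infty)\times\Met$ turns \eqref{ACH} into \eqref{eq:sys} for the metric $\tilde g$, with $G=\nabla W$ and $z_0=s\bv$. For density it suffices to show that, for almost every $s$, this system has no degenerate solution when the metric is generic.

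\step{Choice of $s$.} Write $H=\nabla^2W$, $e=(\cos\vartheta,\sin\vartheta)$, $D=\mathbb Q^2\cup\mathbb Q\bv$, and
\[
K(z)=H(z)J(z-s\bv)-J\nabla W(z),\qquad
\Phi_\tau(s,\vartheta)=Je\cdot\big(\nabla W(s\bv+\tau e)-\nabla W(s\bv)\big).
\]
Almost every $s$ has the following two properties.
\begin{itemize}
\item[(S1)] If $z,z'\in D$ and $K(z)=K(z')$, then $H(z)J\bv=H(z')J\bv$.
\item[(S2)] If $\tau\in\mathbb Q$ and $\Phi_\tau=\partial_\vartheta\Phi_\tau=0$ at $(s,\vartheta)$, then $\partial_s\Phi_\tau=0$ there.
\end{itemize}
Indeed, $K(z)-K(z')$ is affine in $s$, so each pair in (S1) excludes at most one value. Property (S2) is Sard's theorem for the projection of the curve $\{\Phi_\tau=0,\ d\Phi_\tau\neq0\}$ to the $s$-axis. Fix such an $s$.

\step{Choice of the metric.} For each $\vartheta$ put
\[
A(\tau)=e\cdot\big(\nabla W(z_0+\tau e)-\nabla W(z_0)\big),\qquad B(\tau)=Je\cdot H(z_0+\tau e)Je .
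\]
Let $\Theta$ be the countable set of angles that are simple zeros of $\Phi_\tau(s,\cdot)$ for some $\tau\in\mathbb Q$. We impose countably many generic conditions:
\begin{itemize}
\item[(G1)] if $\mu$ is an eigenvalue of $H(z)$ for some $z\in D\cup\{z_0\}$, then $\Delta y=\mu y$ has no nonzero solution of mean zero;
\item[(G2)] Lemma~\ref{lem:planar} holds for $\nabla W$ and the mean $z_0$;
\item[(G3)] for $\vartheta\in\Theta$ and mean zero, Lemma~\ref{lem:scalar} holds for $A$, and Lemma~\ref{lem:planar} holds for the map $(y,w)\mapsto(A(y),B(y)w)$.
\end{itemize}
Suppose that $u$ is a degenerate solution. It is not constant, by (G1) and diagonalization of $H(z_0)$.

\step{Case 1:} $u(M)$ lies in no line.

Since $\LL^*J(u-z_0)=-K(u)-J\Lambda$, condition (G2) shows that $K$ is constant on $u(M)$. The image $\Sigma$ of the rank-two set is open in $\R^2$ and dense in $u(M)$. By (S1), $HJ\bv$ is constant on $\Sigma$. Differentiating $HJ\bv$ and $K$, and using the symmetry of third derivatives, we get
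\[
\partial_{J\bv}H=0,\qquad\partial_{J(z-z_0)}H+HJ-JH=0\qquad\text{on }\Sigma .
\]
Differentiating the second identity along $J\bv$ gives $\partial_{\bv}H=0$. So all third derivatives of $W$ vanish on $u(M)$. Hence $H(u)$ is a constant symmetric matrix commuting with $J$, that is, a multiple $\mu$ of the identity. Then $\Delta u=\mu(u-z_0)$, which contradicts (G1) because $\Sigma$ meets $D$.

\step{Case 2:} $u=z_0+ye$, where $y$ is nonconstant with mean zero.

The range of $y$ is an interval $I\ni0$. The $Je$-component of the equation gives $\Phi_\tau(s,\vartheta)=0$ for $\tau\in I$. Hence, for $\tau\in I$, the matrix $H(z_0+\tau e)$ is diagonal in the basis $e,Je$, with entries $A'(\tau)$ and $B(\tau)$, and
\begin{gather*}
\partial_\vartheta\Phi_\tau=\tau B(\tau)-A(\tau),\qquad\partial_s\Phi_\tau=\big(B(\tau)-B(0)\big)\,Je\cdot\bv,\\
K(z_0+\tau e)-K(z_0)=\big(\tau B(\tau)-A(\tau)\big)Je .
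\end{gather*}
The $e$-component of the equation says that $\Delta y-A(y)$ is constant.

Suppose first that $A(\tau)=\tau B(\tau)$ on $I$. Then $B$ is constant on $I$, by (S2) if $Je\cdot\bv\neq0$ and by (S1) if $e$ is parallel to $\bv$. So $\Delta y=B(0)y$, contradicting (G1).

Therefore $A(\tau)\not\equiv\tau B(\tau)$ on $I$, so $\vartheta\in\Theta$ and (G3) applies. The linearized system splits along $e$ and $Je$, and its $e$-component is nondegenerate by Lemma~\ref{lem:scalar}. Hence $\Delta w-B(y)w$ is constant for some scalar $w\neq0$ of mean zero. The pair $(y,w)$ solves the planar system in (G3), and $(0,w)$ shows that it is a degenerate solution. By Lemma~\ref{lem:planar}, either $w$ is a nonzero multiple of $y$, or the adjoint linearization maps $(-w,y)$ to a constant. In both cases $\Delta y-B(y)y$ is constant; in the second, this is the second component. Thus $A(\tau)-\tau B(\tau)$ is constant on $I$, and it vanishes at $\tau=0$. This contradiction completes the proof.\qed

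\end{document}
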